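\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{{\bm w}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Dh}{\widehat\Delta}
\newcommand{\Ds}{\Delta^{*}}
\newcommand{\Kh}{\widehat{\mathcal K}}

\title{A short inductive proof of the zero-free regions\\
       at large $|q|$ for multivariate Tutte polynomials\\
       with general complex edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson, Procacci and Sokal found two discs that contain all the zeros of the
multivariate Tutte polynomial $Z_G(q,\w)$ with arbitrary complex edge weights,
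one for loopless graphs and one for simple graphs. We prove both theorems by a
single induction on the number of vertices, applied to the Potts partition
function with a set of vertices pinned to a common color. No polymer gas,
Penrose identity or enumeration of trees is needed. The induction gives one
disc, valid for all loopless graphs, that is smaller than both of theirs. In
the regime $|1+w_e|\le 1$ it lowers the constant from $6.91$ to $4.32$.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC) codes:}
05C31 (Primary); 05C15, 30C15, 82B20 (Secondary).

\section{Introduction}

In 2001, Sokal \cite{Sokal} showed that the chromatic roots of a loopless
graph\footnote{Our graphs are finite and undirected. Multiple edges are
permitted unless the graph is called simple. The letter $e$ denotes an edge,
and $\ee=2.718\ldots$}
of maximum degree $\Delta$ have modulus less than $7.97\Delta$. His theorem
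applies to the multivariate Tutte polynomial
\begin{equation}
   Z_G(q,\w) \;=\; \sum_{A\subseteq E} q^{k(A)} \prod_{e\in A} w_e
\end{equation}
of $G=(V,E)$, where $k(A)$ counts the components of $(V,A)$, provided that
$|1+w_e|\le 1$ for every edge. Jackson, Procacci and Sokal \cite{JPS} later
removed this restriction on the weights.

To state their results, put $m_e=\max\{1,|1+w_e|\}$. For distinct vertices
$x,y$, let $E(x,y)$ be the (possibly empty) set of edges joining them, and put
\begin{equation}\label{eq.abp}
   a_{xy}=\prod_{e\in E(x,y)} m_e^{1/2}, \qquad
   b_{xy}=\sum_{e\in E(x,y)} \frac{|w_e|}{m_e}, \qquad
   p_x=\prod_{y\neq x} a_{xy} .
\end{equation}
The bounds involve three parameters of $(G,\w)$:
\begin{equation}\label{eq.parameters}
   \Psi=\max_{x\in V} p_x^2, \qquad
   \Dh=\max_{x\in V}\sum_{y\neq x} b_{xy}\,p_y, \qquad
   \Ds=\max_{x\in V}\sum_{y\neq x} a_{xy}\,b_{xy}\,p_y .
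\end{equation}
Since $|w_e|/m_e^{\,r}=\min\{|w_e|,\,|w_e|/|1+w_e|^r\}$ for $r=\frac12$ and
$r=1$, these are the parameters so named in \cite{JPS}, except that $\Ds$ is
defined there only for simple graphs. From $1\le a_{xy}\le p_x$ we get
\begin{equation}\label{eq.compare}
   \Dh \;\le\; \Ds \;\le\; \Psi^{1/2}\,\Dh .
\end{equation}
The constants are values of a function that has two equivalent definitions
(see Lemma~\ref{lem.F}): for $0<\lambda\le1$ and $0<\beta\le1$,
\begin{subequations}\label{eq.F}
\begin{align}
   F_\lambda(\beta)
   &= \min\biggl\{L>0\colon\ \inf_{\alpha>0}\frac{1}{\ee^\alpha-1}
      \sum_{n=2}^\infty \frac{\ee^{\alpha n}}{L^{n-1}}\,
      \frac{[1+(n-1)\lambda]^{n-2}}{(n-1)!}\le\beta\biggr\}
      \label{eq.Fa}\\[1mm]
   &= \min_{1<z<1+\beta}\ \frac{\beta z^\lambda}{(1+\beta-z)\log z}\,.
      \label{eq.Fb}
\end{align}
\end{subequations}
We write $W$ for the Lambert function, the inverse of $x\mapsto x\ee^x$ on
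$[0,\infty)$.

\begin{theorem}[{\cite[Theorem 1.2]{JPS}}]\label{thm.loopless}
Let $G$ be a loopless graph with complex edge weights $\w$, not all
zero.\footnote{This proviso is tacit in \cite{JPS}. If $\w=0$, then
$Z_G=q^{|V|}$ and the open disc is empty.}
Then every zero of $Z_G(q,\w)$ satisfies $|q|<\Kh(\Psi)\,\Dh$, where
\begin{equation}
   \Kh(\psi) \;=\; F_1(\psi^{-1/2})
   \;=\; \frac{\psi^{-1/2}\,W\bigl(\ee/(1+\psi^{-1/2})\bigr)}
              {\bigl[1-W\bigl(\ee/(1+\psi^{-1/2})\bigr)\bigr]^2}
   \;\le\; 4\psi^{1/2}+3 .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{JPS}}]\label{thm.simple}
Let $G$ be a simple graph with complex edge weights $\w$, not all zero. Then
every zero of $Z_G(q,\w)$ satisfies $|q|<K^*_\mu\,\Ds$, where $\mu=\Dh/\Ds$
and $K^*_\mu=F_\mu(1)\le 5+2\mu$.
\end{theorem}

Our aim here is to give a short proof of these two theorems. Both will follow
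from one stronger statement:

\begin{theorem}\label{thm.main}
Let $G$ be a loopless graph with complex edge weights $\w$, and let $t>0$.
Then $Z_G(q,\w)\neq0$ whenever
\begin{equation}\label{eq.hyp}
   t\,|q| \;\ge\; \ee^{t\Ds}+\ee^{t\Dh}-1 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.main}
If the weights are not all zero, then every zero of $Z_G(q,\w)$ satisfies
\begin{equation}\label{eq.cor}
   |q|<\ee\,\Ds+(\ee-1)\,\Dh
   \qquad\text{and}\qquad
   |q|<4.32\,\Ds .
\end{equation}
\end{corollary}

The first radius in \eqref{eq.cor} is always smaller than those of
Theorems~\ref{thm.loopless} and~\ref{thm.simple}. The second involves only one
maximum over the vertices, even when $G$ has multiple edges. The introduction
of \cite{JPS} asks for a bound of each of these two kinds. When $|1+w_e|\le1$
for all $e$, we have $\Psi=1$ and $\Ds=\Dh=\max_x\sum_{e\ni x}|w_e|$, so the
constant $4.32$ replaces the constant $\Kh(1)\approx6.91$ of \cite{FP,JPS}.

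The proof in \cite{JPS} writes $Z_G$ as the partition function of a polymer
gas, invokes the Gruber--Kunz criterion \cite{GK,BFP}, bounds the polymer
weights by means of the Penrose identity \cite{Penrose}, and then estimates a
weighted count of connected subgraphs. Shorter routes are known for the
chromatic polynomial ($w_e=-1$). Borgs \cite{Borgs} streamlined Sokal's
argument. Jenssen, Patel and Regts \cite{JPR} (see also
\cite[Section~4.3.3]{PR}) gave a compact proof of the constant $6.91$ from
three ingredients: Whitney's broken-circuit theorem, an inductive bound on the
generating function of rooted trees, and a second induction on ratios of
partition functions. With more work they reached $5.94$, and Bencs and Regts
\cite{BR} reached $4.25$. For the chromatic polynomial this last constant is
slightly better than ours.

All of these arguments pass through sums over trees or connected subgraphs of
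unbounded size. Ours looks only at the edges incident on one vertex, and it has
two steps:
\begin{itemize}
   \item[1.] Pin a set $S$ of vertices to a common color, and write down the
      effect of deleting one vertex of $S$.
   \item[2.] Use this identity to bound the pinned partition function in
      terms of the unpinned one, by induction on $|V|$.
\end{itemize}
The tools have classical sources. The identity in step~1 is a Potts-model form
of the Kirkwood--Salsburg equations, and the bound in step~2 is modeled on
Ruelle's bound for correlation functions \cite[Chapter~4]{Ruelle}. Proving
nonvanishing by induction on the volume is Dobrushin's method
\cite{Dobrushin}; its relation to the Kirkwood--Salsburg equations is explained
in \cite{BFP}. Inductions on partition functions with pinned spins are central
to Barvinok's work \cite{Barvinok}, and the tree bound in \cite{JPR,PR} also
deletes a vertex and sums over sets of its neighbors. The idea of sharing $m_e$
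equally between the two ends of $e$ is taken from \cite{JPS}.

Steps 1 and 2 occupy Sections~\ref{sec.recursion} and~\ref{sec.induction},
which together prove Theorem~\ref{thm.main}. Section~\ref{sec.final} deduces
the other three results, and Section~\ref{sec.examples} gives two examples. The
Appendix checks that the various formulae for the constants agree.

\section{A recursion for the pinned partition function}\label{sec.recursion}

Fix $q$ and $\w$. For $S\subseteq V$, let $k_S(A)$ be the number of components
of $(V,A)$ that contain no vertex of $S$, and define
\begin{equation}
   Z_G^S \;=\; \sum_{A\subseteq E} q^{k_S(A)}\prod_{e\in A} w_e .
\end{equation}
[For a positive integer $q$, this is the Potts partition function with all the
vertices of $S$ given color~1. We shall not need this interpretation.] Exactly
one component contains any given vertex $x$, so
\begin{equation}\label{eq.onepin}
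   Z_G^\varnothing=Z_G \qquad\text{and}\qquad q\,Z_G^{\{x\}}=Z_G .
\end{equation}
For $x\ne y$ let
\begin{equation}
   w_{xy} \;=\; \prod_{e\in E(x,y)}(1+w_e)\;-\;1 ,
\end{equation}
which is the total weight of the nonempty subsets of $E(x,y)$.

\begin{proposition}[deletion of a pinned vertex]\label{prop.recursion}
Let $G$ be loopless, let $x\in S\subseteq V$, and put $S'=S\setminus\{x\}$.
Then
\begin{equation}\label{eq.recursion}
   Z_G^S \;=\; \prod_{y\in S'}(1+w_{xy})
      \sum_{T\subseteq V\setminus S}
      \Bigl(\,\prod_{y\in T}w_{xy}\Bigr)\, Z_{G-x}^{S'\cup T} .
\end{equation}
\end{proposition}

\begin{proof}
Split $A\subseteq E$ into the set $B$ of its edges incident on $x$ and the set
$A'$ of its other edges. Let $T$ be the set of vertices outside $S$ that are
joined to $x$ by an edge of $B$. The components of $(V,A)$ that avoid $S$ are
precisely the components of $(V\setminus\{x\},A')$ that avoid $S'\cup T$.
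Hence, for fixed $B$, the sum over $A'$ gives $Z_{G-x}^{S'\cup T}$. Now sum
over the sets $B$ that yield a given $T$. The set $B\cap E(x,y)$ is arbitrary
for $y\in S'$, nonempty for $y\in T$, and empty for all other $y$. These
choices contribute the factors $1+w_{xy}$, $w_{xy}$ and $1$, respectively.
\end{proof}

The coefficients in \eqref{eq.recursion} satisfy
\begin{equation}\label{eq.coeff}
   |1+w_{xy}|\le a_{xy}^2 \qquad\text{and}\qquad |w_{xy}|\le a_{xy}^2\,b_{xy}.
\end{equation}
The first inequality is immediate. For the second, list $E(x,y)$ as
$e_1,\dots,e_k$ and write $w_{xy}=\sum_i w_{e_i}\prod_{j<i}(1+w_{e_j})$. The
$i$th term has modulus at most $a_{xy}^2\,|w_{e_i}|/m_{e_i}$.

\section{A bound on $Z_G^S$ by induction}\label{sec.induction}

The following proposition contains Theorem~\ref{thm.main}. Note that
\eqref{eq.hyp} forces $q\ne0$.

\begin{proposition}\label{prop.induction}
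Let $G$ be a loopless graph with complex edge weights, and suppose that $t>0$
and $q\in\mathbb C$ satisfy \eqref{eq.hyp}. Then $Z_G\neq0$, and
\begin{equation}\label{eq.claim}
   |Z_G^S| \;\le\; \frac{|Z_G|}{t\,|q|}\,\prod_{y\in S}(t\,p_y)
   \qquad\text{for every nonempty } S\subseteq V .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $V=\varnothing$ (in which case we set
$\Dh=\Ds=0$), then $Z_G=1$ and there is nothing more to prove. Otherwise, fix a
nonempty set $S$ and a vertex $x\in S$. Deleting $x$ replaces each $p_y$ by
$p_y/a_{xy}\le p_y$, so it increases neither $\Dh$ nor $\Ds$. The induction
hypothesis therefore applies to $G-x$. It says that $N=|Z_{G-x}|/(t|q|)$ is
positive and that
\begin{equation}\label{eq.IH}
   |Z_{G-x}^R| \;\le\; N\prod_{y\in R}\frac{t\,p_y}{a_{xy}}
   \qquad\text{for every nonempty } R\subseteq V\setminus\{x\} .
\end{equation}

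First apply \eqref{eq.recursion} to the set $\{x\}$. The left side is $Z_G/q$,
and the term $T=\varnothing$ is $Z_{G-x}$. Estimating the other terms by
\eqref{eq.coeff} and \eqref{eq.IH}, we get
\begin{equation}
   \Bigl|\frac{Z_G}{q}-Z_{G-x}\Bigr|
   \;\le\; N\Bigl[\,\prod_{y\ne x}(1+t\,a_{xy}b_{xy}p_y)-1\Bigr]
   \;\le\; N\,(\ee^{t\Ds}-1) .
\end{equation}
Since $|Z_{G-x}|=Nt|q|$, it follows from \eqref{eq.hyp} that
\begin{equation}\label{eq.lower}
   |Z_G/q| \;\ge\; N\,\bigl(t|q|-\ee^{t\Ds}+1\bigr)
   \;\ge\; N\,\ee^{t\Dh} \;>\;0 .
\end{equation}
In particular $Z_G\neq 0$.

If $S=\{x\}$, then \eqref{eq.claim} follows from \eqref{eq.onepin}, because
$p_x\ge1$. Otherwise $S'=S\setminus\{x\}$ is nonempty, so \eqref{eq.IH} applies
to every term of \eqref{eq.recursion}. Using \eqref{eq.coeff} and then
$a_{xy}\ge1$, we obtain
\begin{align}
   |Z_G^S|
   &\;\le\; N\prod_{y\in S'}(a_{xy}\,t\,p_y)
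            \prod_{y\in V\setminus S}(1+t\,a_{xy}b_{xy}p_y) \notag\\
   &\;\le\; N\prod_{y\in S'}(t\,p_y)\
            \prod_{y\neq x}\bigl[a_{xy}\,(1+t\,b_{xy}p_y)\bigr] \notag\\
   &\;\le\; N\,\ee^{t\Dh}\,p_x\prod_{y\in S'}(t\,p_y) .
\end{align}
By \eqref{eq.lower} we have $N\ee^{t\Dh}\le|Z_G/q|$, and \eqref{eq.claim}
follows.
\end{proof}

\section{Proof of Corollary~\ref{cor.main} and
         Theorems~\ref{thm.loopless} and~\ref{thm.simple}}\label{sec.final}

The statements of Theorems~\ref{thm.loopless} and~\ref{thm.simple} include
several formulae for their constants. These involve no graph theory, and we
collect them in a lemma whose proof is given in the Appendix.

\begin{lemma}[\cite{JPS}]\label{lem.F}
Let $0<\lambda\le1$ and $0<\beta\le1$. Then:
\begin{itemize}
   \item[(a)] The expressions \eqref{eq.Fa} and \eqref{eq.Fb} are equal.
   \item[(b)] $F_1(\beta)=\beta\omega/(1-\omega)^2$, where
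      $\omega=W(\ee/(1+\beta))$.
   \item[(c)] $F_\lambda(\beta)\le 4/\beta+1+2\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
Here $\Dh>0$, so $\mu=\Dh/\Ds\in(0,1]$. Take $t=1/\Ds$ in
Theorem~\ref{thm.main}. Every zero then satisfies $|q|<(\ee+\ee^\mu-1)\Ds$, and
$\ee^\mu-1\le(\ee-1)\mu$ by convexity. This is the first bound. For the second,
take $t=3/(4\Ds)$ and use $\Dh\le\Ds$ and $\ee^{3/4}<2.12$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.loopless} and~\ref{thm.simple}]
For $1<z<1+\beta$ we have $z^\lambda\ge1+\lambda\log z$ and $\log z\le z-1$, so
\begin{equation}
   \frac{\beta z^\lambda}{(1+\beta-z)\log z}
   \;\ge\; \frac{\beta}{(1+\beta-z)(z-1)}+\frac{\lambda\beta}{1+\beta-z}
   \;\ge\; \frac4\beta+\lambda .
\end{equation}
Thus $\Kh(\psi)\ge4\psi^{1/2}+1$ and $K^*_\mu\ge4+\mu$. By \eqref{eq.compare},
each of the radii $\Kh(\Psi)\Dh$ and $K^*_\mu\Ds$ is therefore at least
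\begin{equation}
   4\Ds+\Dh \;\ge\; 3\Ds+2\Dh \;>\; \ee\,\Ds+(\ee-1)\,\Dh .
\end{equation}
Corollary~\ref{cor.main} now places all the zeros in the required discs, and
Lemma~\ref{lem.F} supplies the stated formulae and upper bounds for the
constants.
\end{proof}

\noindent{\bf Discussion.}
1. The induction shows where the constants of \cite{JPS} come from. Suppose
that we omit the factor $1/(t|q|)$ from \eqref{eq.claim}, and take
$N=|Z_{G-x}|$. The same two estimates then close the induction under the
condition $t|q|(2-\ee^{t\Ds})\ge\ee^{t\Dh}$. With $z=\ee^{t\Ds}$, this
reproduces \eqref{eq.Fb} for $K^*_\mu$. The factor $1/(t|q|)$ records the fact
that the effect of pinning one vertex is known exactly, by \eqref{eq.onepin},
and it is responsible for the improvement.

\medskip

2. Optimizing over $t$ replaces $4.32$ by
$\min_{s>0}(2\ee^s-1)/s\approx4.3111$.

\section{Examples}\label{sec.examples}

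Two examples from \cite{JPS} allow a comparison of the bounds. In both we give
every edge the same weight $w$, with $|1+w|\ge1$, and let $|w|\to\infty$.

\begin{example}
For $G=K_2$ we have $Z_G=q(q+w)$, while $\Psi=|1+w|$, $\Ds=|w|$ and
$\Dh=|w|/|1+w|^{1/2}$. Theorems~\ref{thm.loopless} and~\ref{thm.simple} give
radii asymptotic to $4|w|$ and about $4.89|w|$, respectively.
Corollary~\ref{cor.main} gives a radius asymptotic to $\ee|w|$.
\end{example}

\begin{example}
If $G$ consists of two vertices joined by $k\ge2$ edges, then
$Z_G=q\,[q+(1+w)^k-1]$ has a zero of modulus asymptotic to $|w|^k$. Here
$\Ds=k|w|\,|1+w|^{k-1}$ and $\Dh=k|w|\,|1+w|^{k/2-1}$. So the radius in
Corollary~\ref{cor.main} is too large by a factor tending to $\ee k$, against
$4k$ for Theorem~\ref{thm.loopless}. This example also explains our extension
of $\Ds$ to multigraphs. If each edge carried only its own factor $m_e^{1/2}$
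in place of $a_{xy}$, the resulting parameter would be of order
$|w|^{(k+1)/2}$, which is too small.
\end{example}

\appendix
\section{Appendix: Proof of Lemma~\ref{lem.F}}

We follow the computations of \cite{Borgs} and \cite[Appendix]{JPS}, shortened
for the range of parameters that we need.

\medskip

(a) For $v\ge0$ put
$g(v)=\sum_{j\ge0}(1+j\lambda)^{j-1}v^j/j!\in[1,\infty]$. This function is
nondecreasing, and strictly increasing where it is finite. We use the classical
series for the powers of the tree function \cite[eq.~(2.36)]{Corless}:
\begin{equation}
   \sum_{j=0}^\infty\frac{\kappa(j+\kappa)^{j-1}}{j!}\,(c\,\ee^{-c})^j
   \;=\;\ee^{\kappa c} \qquad(\kappa>0,\ 0\le c<1).
\end{equation}
Taking $\kappa=1/\lambda$ and $c=\lambda\log z$ shows that
$g(z^{-\lambda}\log z)=z$ for $1<z<2$.

Fix $L>0$. The function of $\alpha$ in \eqref{eq.Fa} equals
$[g(\ee^\alpha/L)-1]/(1-\ee^{-\alpha})$. It is lower semicontinuous, being a
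sum of positive continuous functions, and its $n=2$ term tends to infinity as
$\alpha\to0$ and as $\alpha\to\infty$. Its infimum is therefore attained. Put
$z=1+\beta(1-\ee^{-\alpha})$, which ranges over $(1,1+\beta)\subseteq(1,2)$.
The function is at most $\beta$ at $\alpha$ if and only if
$g(\ee^\alpha/L)\le z$, that is, if and only if
$\ee^\alpha/L\le z^{-\lambda}\log z$. Since $\ee^\alpha=\beta/(1+\beta-z)$,
this reads
\begin{equation}\label{eq.L}
   L\;\ge\;\frac{\beta z^\lambda}{(1+\beta-z)\log z}\,.
\end{equation}
The right side tends to infinity at both ends of the interval, so it has a
minimum, and this minimum is the least admissible $L$.

\medskip

(b) For $\lambda=1$, the logarithmic derivative of the right side of
\eqref{eq.L} vanishes exactly when $\log z=1-\omega$, where
$\omega=z/(1+\beta)$. This equation says that
$\omega\ee^\omega=\ee/(1+\beta)$, and the value at this point is
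$\beta\omega/(1-\omega)^2$.

\medskip

(c) Write $z=1+1/s$ with $s>1/\beta$. By concavity $z^\lambda\le1+\lambda/s$,
and by convexity $\log z=\int_s^{s+1}du/u\ge1/(s+\frac12)$. With
$\gamma=(1+2\lambda)/4$, the arithmetic-geometric-mean inequality gives
\begin{equation}
   F_\lambda(\beta)\;\le\;\frac{(s+\lambda)(s+\frac12)}{s-1/\beta}
   \;\le\;\frac{(s+\gamma)^2}{s-1/\beta}\,.
\end{equation}
At $s=2/\beta+\gamma$ the right side equals $4/\beta+1+2\lambda$. \qed

\end{document}
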